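# Jammed packings of very long rods: From the square lattice to any dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study random sequential adsorption of linear $k$-mers as $k\to\infty$. The jamming coverage is proved to have a positive limit on the hypercubic lattice of every dimension $d\geqslant2$. An exact formula expresses all these limits through Rényi's parking function and a single function describing zero-width needles on a plane. The formula also covers substrates with impurities of concentration $c/k$, and it extends to partially aligned deposition on the square lattice. The limiting coverage of a clean lattice is asymptotic to $d(d-1)\lambda a^{d-2}$ for large $d$, where $\lambda$ and $a<1/2$ are planar constants.

## 1. Introduction

Irreversible deposition of elongated particles produces stacks of parallel particles separated by voids. Its standard model is *random sequential adsorption* (RSA), which ends in a *jammed* state with no room for another particle [1]. The review by Lebovka and Tarasevich [2] points out a contrast between continuous and discrete space. For freely oriented particles, the jamming coverage is expected to vanish as the aspect ratio grows. For linear $k$-mers on a lattice, it appears to stay positive.

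The evidence for the latter statement is numerical. For the square lattice, a fit in powers of $1/k$ gave $p_\text{j}(\infty)=0.660\pm0.002$ [3]. The fit

$$p_\text{j}(k)=p_\text{j}(\infty)+\text{const}\cdot k^{-\alpha} \tag{1}$$

gave $p_\text{j}(\infty)=0.655\pm0.009$ and $\alpha\approx0.72$ [4]. Later simulations reached $k=2^{17}$ [5]. For the cubic lattice, data with $k\leqslant64$ were extrapolated to $0.4045(19)$ [6], and both lattices have recently been revisited [7]. Substrates with impurities have been solved exactly in one dimension, including the limit of long rods [8], and simulated in two dimensions [9].

The closest analytical work is that of Bonnier *et al.* [3]. They noticed that deposition has two time scales. They also suggested looking at a single lattice line, on which transverse rods act as points. In resumming their time series, they assumed that the limit does not vanish. Separate stages of seeding and filling of the stacks were later observed in simulations [10].

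Our aim is to turn this picture into an exact formula valid in every dimension. Two new facts make this possible. First, the coordinate planes through a lattice line become independent as $k\to\infty$, and the surrounding lattice only slows down the clock of each plane (Lemma 4). Second, a typical line has no gaps that shrink to exactly one rod length (Lemma 3). Such gaps would leave the final coverage undetermined.

## 2. Basic concepts and definitions

### 2.1. Rods on a lattice

Each site of $\mathbb Z^d$ is independently an *impurity* with probability $f$. Each set of $k$ consecutive sites parallel to axis $i$ receives deposition attempts at Poisson rate $r_i/k^2$. An attempt is accepted if none of its sites is an impurity or already covered. We treat two cases:

- isotropic deposition, with $r_i=1$ and any $d\geqslant2$;
- partially aligned deposition, with $d=2$, $r_1=1-s$, $r_2=1+s$ and order parameter $|s|<1$.

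Deposition continues until all directions are jammed. The *jamming coverage* $p_\text{j}$ is the probability that a given site is eventually covered by a rod.

A *chain* is a sequence of attempts, each overlapping the preceding one and earlier than it. Attempts overlapping a given rod arrive at total rate at most $2d$. Hence the mean number of $m$-step chains starting from a given attempt made before time $T$ is at most

$$(2dT)^m/m!\,. \tag{2}$$

The fate of each attempt therefore depends on finitely many others, and the process is well defined. This construction is standard [11].

### 2.2. Needles on a plane

In the *needle process*, horizontal and vertical unit segments arrive on $\mathbb R^2$ at Poisson rates $r_1$ and $r_2$ per unit area. A needle is accepted unless it crosses a previously accepted one. Bound (2) applies here too. Almost surely, no two attempts have abscissas or ordinates that differ by an integer.

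On a horizontal line, or *row*, mark the points crossed by vertical needles accepted at any time. A *gap* is a maximal open interval without marks. Let

$$K_1(\ell)=\mathbb P\big(\text{a given horizontal segment of length }\ell\text{ is never crossed}\big). \tag{3}$$

Define $K_2$ in the same way for vertical segments. In the isotropic case we write $K=K_1=K_2$.

### 2.3. Parking function

Let $M(\ell)$ be the mean number of unit cars parked by RSA in an interval of length $\ell$ [12]. Thus $M=0$ on $[0,1)$, $M(1)=1$, and

$$M(\ell)=1+\frac{2}{\ell-1}\int_0^{\ell-1}M(x)\,\mathrm dx,\qquad \ell>1. \tag{4}$$

We have $M=1$ on $[1,2]$ and $M(\ell)\leqslant\ell$. By induction in (4), $M$ is nondecreasing, and it is locally Lipschitz on $(1,\infty)$. Put

$$\Psi[F]=-F'(1)-\int_2^\infty M'(\ell)F'(\ell)\,\mathrm d\ell . \tag{5}$$

## 3. Exact result: Jamming coverage for infinitely long rods

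**Theorem.** *The functions $K_i$ are convex and are differentiable at $\ell=1$. Let $k\to\infty$ and $kf\to c\in[0,\infty)$.*

*(i) For isotropic deposition on $\mathbb Z^d$, $d\geqslant2$,*

$$p_\text{j}\longrightarrow P_d(c)=d\,\Psi\big[K(\ell)^{d-1}\mathrm e^{-c\ell}\big]. \tag{6}$$

*(ii) For partially aligned deposition on $\mathbb Z^2$, the coverage by rods parallel to axis $i$ tends to $\Psi[K_i(\ell)\mathrm e^{-c\ell}]$.*

*All these limits are strictly positive.*

The function $K$ depends on neither $d$ nor $c$. The clean planar problem thus determines the effect of both impurities and extra dimensions. Define the planar constants

$$a=K(1),\qquad b=K(2),\qquad \lambda=-K'(1).$$

**Corollary.** *One has $0<b<a$, $\lambda>0$ and $a+\lambda\leqslant1/2$. For all $d\geqslant2$ and $c\geqslant0$,*

$$0\leqslant P_d(c)-d\,a^{d-2}\big[(d-1)\lambda+ca\big]\mathrm e^{-c}\leqslant 2d\,b^{d-1}\mathrm e^{-2c}. \tag{7}$$

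*If $q_d=P_d(0)/[d(d-1)]$, the ratios $q_{d+1}/q_d$ are nondecreasing and tend to $a$.*

For the square lattice with impurities, (7) gives

$$P_2(c)=2(\lambda+ca)\mathrm e^{-c}+O(\mathrm e^{-2c}).$$

The same two constants govern clean lattices of high dimension, where $P_d(0)\sim d(d-1)\lambda a^{d-2}$. The last assertion of the Corollary also yields relations without unknown parameters:

$$3P_2(0)P_4(0)\geqslant2P_3(0)^2,\qquad P_{d+1}(0)<P_d(0)\quad(d\geqslant3).$$

Section 4 treats the needle process. Section 5 transfers the results to the lattice and completes the proofs.

## 4. Continuous space

In this section $r_1,r_2>0$ are arbitrary, so statements about rows also hold for columns. We write $\mathcal F_t$ for the history up to time $t$.

### 4.1. Gaps and their sealing

A compact interval of a row is *sealed* if it is covered, in projection, by the interiors of accepted horizontal needles lying less than $1/3$ above the row, and also by those lying less than $1/3$ below it. No accepted vertical needle can cross a sealed interval.

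Let $G$ be the length of the gap containing the origin, with $G=0$ if there is none.

**Lemma 1.** *Almost surely $G<\infty$. The function $K_1$ is positive, convex and strictly decreasing, and*

$$K_1(\ell)=\int_0^\infty (g-\ell)_+\,\nu(\mathrm dg),\qquad \nu(\mathrm dg)=g^{-1}\,\mathbb P(G\in\mathrm dg),\quad g>0. \tag{8}$$

*Proof.* With positive probability, before time 1 a vertical attempt crosses $[3m,3m+1]\times\{0\}$ and no horizontal attempt meets $[3m,3m+1]\times[-1,1]$. These events are independent for different integers $m$. Hence $G<\infty$ and $K_1(\ell)\to0$ as $\ell\to\infty$.

By stationarity, the origin is uniformly placed in its gap. This gives (8), and so convexity.

With positive probability, no vertical attempt comes within distance 2 of a given segment before time 1, while horizontal attempts seal it by then. Thus $K_1>0$. A positive convex function tending to zero is strictly decreasing. ∎

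**Lemma 2.** *On a fixed row, almost surely every compact interval inside a gap longer than 1 is sealed at a finite time.*

*Proof.* It suffices to treat a fixed segment $S$ with rational ends and length greater than 1. Let $U$ be the set of $z\in\mathbb R^2$ such that $z+S$ is eventually crossed.

The set $U$ is a union of translates of one closed rectangle. By compactness, each point of $\overline U$ belongs to a translate whose interior lies in $U$. So $U$ has lower density at least $1/4$ at each point of $\overline U$. By Lebesgue's density theorem, $\overline U\setminus U$ has zero area. By stationarity, it almost surely misses the origin.

Consequently, if $S$ is never crossed, some neighborhood of $S$ is never met by an accepted vertical needle. All horizontal attempts inside that neighborhood are accepted, and finitely many of them seal $S$. ∎

### 4.2. Absence of gaps of unit length

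The function $M$ jumps at 1, and a gap may shrink infinitely often. We must therefore exclude gaps whose length tends to exactly 1.

**Lemma 3.** *One has $\mathbb P(G=1)=0$. Equivalently, $K_1$ is differentiable at 1.*

*Proof.* Call $y\in(0,1)$ a *unit row* if row $y$ has a gap $(u,u+1)$ with $u=u(y)\in(0,1)$. By stationarity, $\mathbb P(G=1)$ is the mean Lebesgue measure of the set of unit rows. We disregard the countably many rows containing an end of an attempted needle.

We shall twice use Lévy's zero–one law: $\mathbb P(E\mid\mathcal F_t)\to1$ almost surely on $E$.

*Step 1. Almost surely, no three unit rows have the same $u$.*

Fix a closed interval $J\subset(0,1)$ with rational ends. Let $E_J$ be the event that, for some $u\in(0,1)$,

- no accepted vertical needle ever meets $(u,u+1)\times J$, and
- $(u,u+1)$ is a gap of some row in the middle third of $J$.

Three unit rows with equal $u$ imply $E_J$ for some $J$. Indeed, a vertical needle entering between the two outer rows must cross one of them.

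At time $t$, let $I$ be the interval of those $u\in(0,1)$ for which $(u,u+1)\times J$ has not yet been met. If $I$ is nonempty, it almost surely has positive length. From time $t$ on, watch two families of attempts:

- horizontal attempts with left end in $I\times J$, of total rate $r_1|I||J|$;
- vertical attempts meeting $(I\cup(I+1))\times J$, of total rate at most $4r_2|I|$.

Consider the four products of a half of $I$ with an outer third of $J$. With probability at least $\kappa_J>0$, independent of $I$, the first four watched attempts are horizontal and have one left end in each product.

Suppose this happens together with $E_J$. Then no accepted vertical needle meets the rows of $J$ between $I$ and $I+1$, so the four attempts are accepted. Let $\mu$ be the midpoint of $I$. The upper pair and the lower pair each cover a neighborhood of $[\mu,\mu+1]$ in projection. A vertical needle crossing a middle row spans an outer third of $J$. Hence, on every middle row, the gap containing the point 1 is longer than 1. This contradicts $E_J$.

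Thus $\mathbb P(E_J\mid\mathcal F_t)\leqslant1-\kappa_J$ for all $t$, and $\mathbb P(E_J)=0$.

*Step 2. Reduction to a monotone family of rows.*

A vertical needle crossing a row of the strip $0<y<1$ has exactly one end in that strip. Call it *rising* if this is its lower end, and *hanging* otherwise. A rising needle also crosses all higher rows of the strip, and a hanging needle crosses all lower ones.

Each end of a gap is a limit, possibly constant, of marks made by needles of one kind. The unit rows thus fall into four possibly overlapping classes.

If the left end at row $y$ is of rising kind, then $u(y')\geqslant u(y)$ for all unit rows $y'>y$. If the right end is of rising kind, the reverse inequality holds. So $u$ is constant on the class with two rising ends, and this class has at most two rows by Step 1. The same holds for two hanging ends.

The other two classes are mirror images. It remains to treat the class $Y$ with a rising left end and a hanging right end. On $Y$, the function $u$ is nondecreasing and takes no value three times. The half-turn about $(1,1/2)$ preserves both the law of the process and the definition of $Y$.

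Call $(u',y')\in(0,1)^2$ a *pin* if it is the left end of an accepted horizontal needle. We record two facts.

**(A)** If $y_1<y_2$ belong to $Y$ and $u(y_1)<u(y_2)$, some accepted vertical needle has its lower end in $(u(y_1),u(y_2)]\times(y_1,y_2)$. Indeed, a rising needle that marks row $y_2$ close to $u(y_2)$ cannot cross row $y_1$.

**(B)** If $y\in Y$, pins above row $y$ have $u'\geqslant u(y)$, and pins below it have $u'\leqslant u(y)$. Otherwise the horizontal needle would cross a rising needle near the left end of the gap, or a hanging needle near its right end.

*Step 3. Only pins can protect these gaps.*

Let $Y^*$ consist of the points of $Y$ that are density points of $Y$ and continuity points of $u|_Y$. It has full measure in $Y$. We claim the following for $y\in Y^*$.

**(C)** There is $\delta>0$ such that every vertical attempt with lower end
$$(x,v)\in(u(y),u(y)+\delta)\times(y-\delta,y)$$
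is preceded by a pin $(u',y')$ with $u'\leqslant x$ and $y'\geqslant v$.

By (A), there are accepted vertical needles $n^\pm$ with lower ends $(x^\pm,v^\pm)\in(0,1)^2$ such that $x^-\leqslant u(y)<x^+$ and $v^-<y<v^+$. Choose $\delta<\min(x^+-u(y),\,y-v^-)$. Given the attempt, (A) also provides an accepted vertical needle $n^0$ with lower end in $(0,u(y)]\times(v,y)$.

The attempt crosses the gap of row $y$, so it is rejected. It therefore meets an earlier accepted needle $[u',u'+1]\times\{y'\}$, where $u'\leqslant x\leqslant u'+1$ and $v\leqslant y'\leqslant v+1$. Three cases are impossible:

- if $u'<0$ and $y'<1$, this needle crosses $n^-$;
- if $u'>0$ and $y'>1$, it crosses $n^+$;
- if $u'<0$ and $y'>1$, it crosses $n^0$.

Hence $(u',y')$ is a pin, which proves (C). The image of (C) under the half-turn holds as well.

Next take $y_1<y_2$ in $Y^*$ with $u(y_1)<u(y_2)$. Apply (C) at $y_1$ to an attempt with $x<u(y_2)$ and with $v$ arbitrarily close to $y_1$. By (B), the resulting pin has ordinate in $[v,y_2)$. Such pairs $y_1,y_2$ exist arbitrarily close to any $y\in Y^*$, on either side of it. Thus the ordinates of pins accumulate at $y$ from both sides.

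Among the pins present at integer time $n$, define:

- $y_n^-$ and $y_n^+$, the ordinates nearest to $y$ from below and from above;
- $\xi_n^-$, the largest abscissa of a pin below row $y$;
- $\xi_n^+$, the smallest abscissa of a pin above row $y$.

If there is no such pin, use 0 for the lower quantities and 1 for the upper ones. Put $h_n=y_n^+-y_n^-$. For $y\in Y^*$, the accumulation of pins, (B) and continuity give

$$h_n\to0,\qquad \xi_n^-\leqslant u(y)\leqslant\xi_n^+,\qquad 0<\xi_n^+-\xi_n^-\to0. \tag{9}$$

Call $y$ *central* at time $n$ if it lies in the middle half of $(y_n^-,y_n^+)$. Almost every $y\in Y^*$ is central infinitely often. To see this, let $W$ be the set of points of $Y^*$ that are never central after a given time. Each point of $W$ lies in arbitrarily short intervals whose middle halves miss $W$. Hence none of them is a density point of $W$, and $W$ is null.

*Step 4. The set $Y$ is null.*

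Fix $y$. Let $E_m$ be the event that $y\in Y^*$, that $y$ is central infinitely often, and that for all $n\geqslant m$:

1. (C) and its half-turn image hold with some $\delta>\max(h_n,\xi_n^+-\xi_n^-)$;
2. every open subinterval of $(y-2h_n,y+2h_n)$ of length $h_n/8$ meets $Y$.

By Step 3, almost every point of $Y$ satisfies these conditions for some $m$. By Fubini's theorem, it suffices to prove $\mathbb P(E_m)=0$.

Suppose that, at a time $n\geqslant m$, the row $y$ is central and $\xi_n^-<\xi_n^+$. This event belongs to $\mathcal F_n$. Drop the index $n$ and put

$$Q=(\xi^-,\xi^+)\times(y-2h,y+2h),\qquad \mu=(\xi^-+\xi^+)/2.$$

From time $n$ on, watch horizontal attempts with left end in $Q$, vertical attempts with lower end in $Q$, and vertical attempts with upper end in $Q+(1,0)$. With conditional probability

$$\kappa=\left[\frac{r_2}{64(r_1+2r_2)}\right]^2,$$

the first two watched attempts are vertical and are placed as follows:

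- the first has its lower end in $(\mu,\xi^+)\times(y-h/8,y)$;
- the second has its upper end in $(\xi^-+1,\mu+1)\times(y,y+h/8)$.

We show that this excludes $E_m$. Assume $E_m$ and $u(y)\leqslant\mu$. By (C), the first attempt is preceded by a pin with $u'<\xi^+$ and $y'>y-h/8$. No pin present at time $n$ has both properties. So this pin arrived after time $n$, and it must lie outside $Q$.

By condition 2, $Y$ contains rows $y_1\in(y^-,y-h/8)$ and $y_2\in(y^+,y+2h)$. Fact (B) gives $u'\geqslant u(y_1)\geqslant\xi^-$, and almost surely $u'\neq\xi^-$. Since the pin is outside $Q$, it follows that $y'\geqslant y+2h>y_2$. Now apply (B) to this pin and to the pin on row $y^+$. We get $u'\geqslant u(y_2)\geqslant\xi^+$, a contradiction.

If $u(y)>\mu$, the half-turn of this argument applies to the second attempt.

Thus $\mathbb P(E_m\mid\mathcal F_n)\leqslant1-\kappa$ at all such times $n$. On $E_m$ there are infinitely many of them, so Lévy's law gives $\mathbb P(E_m)=0$. ∎

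## 5. Discrete space

Throughout this section, $k\to\infty$ and $kf\to c$.

### 5.1. Early stage: Independence of the planes

Let $\Pi_j$, $j=2,\dots,d$, be the plane through the origin spanned by axes 1 and $j$.

**Lemma 4.** *Fix $T>0$ and divide all coordinates by $k$. In bounded windows, the rods accepted by time $T$ that lie in $\Pi_2,\dots,\Pi_d$ converge in law to $d-1$ independent needle processes observed at a deterministic time $\theta(T)$. Jointly with them, the impurities on the first axis converge to an independent Poisson process of intensity $c$. Moreover, $\theta(T)\to\infty$ as $T\to\infty$.*

*Proof.* We pass to a local limit, as is done for greedy independent sets in [13]. Here the limit is a tree whose nodes are whole planes.

*The tree.* Start with $d-1$ root planes. Every plane carries its own Poisson needle attempts on $[0,T]$. Every attempt is independently *clean* with probability $\mathrm e^{-c}$. It also has $d-2$ daughter planes, in each of which it is represented by a unit segment at the origin.

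An attempt is accepted if it is clean and crosses no earlier accepted needle, either in its own plane or in a daughter plane. Bound (2) makes this rule well defined. A chain that enters a daughter plane involves only attempts earlier than the mother attempt. We may therefore run each daughter plane without its mother. All planes then have the same law.

Condition on the attempts in one plane. The events that they are clean and uncrossed in their daughter planes are independent. For an attempt at time $t$, this event has probability $\mathrm e^{-c}w(t)^{d-2}$. Here $w(t)$ is the probability that a given unit segment in a plane of the tree is uncrossed at time $t$. For $d\geqslant3$ it does not depend on direction, by isotropy; for $d=2$ the factor is absent.

By Poisson thinning, each plane is a needle process with the clock

$$\theta(t)=\mathrm e^{-c}\int_0^t w(t')^{d-2}\,\mathrm dt'. \tag{10}$$

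In particular, $w(t)\geqslant K_1(1)>0$, so $\theta(T)\to\infty$. The root planes are independent by construction.

*Convergence.* Fix a window of radius $Lk$ and an integer $m$. By (2), the probability that an $m$-step chain starts in the window in some $\Pi_j$ tends to zero as $m\to\infty$, uniformly in $k$. The same holds in the tree. It is thus enough to compare the attempts reached by shorter chains.

Open the planes $\Pi_j$. In each, reveal the attempts up to time $T$ that lie in the plane and start in the square of half-side $(L+m+1)k$ about the origin. For every revealed attempt, open the $d-2$ other coordinate planes containing it. Reveal squares of the same size in them, centered at the first site of that attempt. Continue for $m$ generations, opening the last planes without revealing them. This finds all the required chains.

The number of new attempts in a square is Poisson with mean bounded uniformly in $k$. Hence the total number of attempts and planes is bounded in probability.

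Call a newly revealed attempt *exceptional* if its lattice line

- is the first axis, or
- carries another revealed attempt, or
- lies in an already opened plane other than the one being examined.

Two distinct coordinate planes share at most one line. Within a square, one line receives attempts at total rate $O(1/k)$. Therefore, with probability $1-o(1)$, no attempt is exceptional.

In that case all opened planes are distinct, and parallel attempts do not overlap. Two crossing attempts share a plane which, for each of them, is its own plane or a daughter plane. The incidence structure is thus that of the tree. Each new square is unexplored apart from a bounded number of lines, so the rescaled attempts converge to independent Poisson processes. The crossing relations converge too, because they are locally constant at almost every limiting configuration.

Finally, any two revealed attempts share at most one site, and each shares at most one site with the first axis. These shared sites are free of impurities with probability $1-o(1)$. The remaining parts are disjoint, and $(1-f)^{k-O(1)}\to\mathrm e^{-c}$. This gives the independent clean marks and the independent Poisson process on the axis. ∎

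### 5.2. Late stage: Filling of the gaps

Let $M_k(n)$ be the mean final number of $k$-mers in one-dimensional RSA on $n$ sites.

**Lemma 5.** *(a) If $n/k\to g\neq1$, then $M_k(n)\to M(g)$.*

*(b) Let $0<\varepsilon<1/4$ and $(1+\sqrt\varepsilon)k\leqslant n\leqslant Lk$. The probability that a $k$-mer ever covers one of the first or last $\varepsilon k$ sites is at most $4L\sqrt\varepsilon+o(1)$, uniformly in $n$.*

*Proof.* (a) We have $M_k(n)\leqslant n/k$, and $M_k(n)=0$ for $n<k$. For $n\geqslant k$,

$$M_k(n)=1+\frac{2}{n-k+1}\sum_{j=0}^{n-k}M_k(j).$$

Induction on the integer part of $g$ and dominated convergence lead to (4).

(b) Follow the empty run adjacent to the left end. Suppose it offers $m\geqslant\sqrt\varepsilon\,k$ positions. The next rod in it leaves a run of $j$ sites, with $j$ uniform on $\{0,\dots,m-1\}$.

The event $j<\varepsilon k$ has probability at most $\sqrt\varepsilon+o(1)$. So does the event $k\leqslant j<(1+\sqrt\varepsilon)k$, because it requires $m>k$. Otherwise the run is either final and at least $\varepsilon k$ long, or it again offers at least $\sqrt\varepsilon\,k$ positions. There are at most $L$ steps at each of the two ends. ∎

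### 5.3. From the gaps to the coverage

*Proof of the Theorem.* Convexity and differentiability were shown in Lemmas 1 and 3. By exchanging axes, it suffices to find the limit of the coverage $p_1$ by rods parallel to axis 1.

*The limiting gap.* Superpose the marks on a row from $d-1$ independent needle processes and a Poisson process of intensity $c$. Let $\Gamma_\theta$ be the length of the gap at the origin at time $\theta$, and let $\Gamma$ be its final length. Then $\Gamma_\theta\downarrow\Gamma$ almost surely.

A segment of length $\ell$ stays unmarked with probability

$$F(\ell)=K_1(\ell)^{d-1}\mathrm e^{-c\ell}.$$

Formula (8) holds for $F$, with $\nu^*(\mathrm dg)=g^{-1}\mathbb P(\Gamma\in\mathrm dg)$ in place of $\nu$. By Lemma 3, $F$ is differentiable at 1, so $\mathbb P(\Gamma=1)=0$. Since $\nu^*((\ell,\infty))=-F'(\ell+)$, integration by parts gives

$$\mathbb E\,\frac{M(\Gamma)}{\Gamma}=\int_{(1,\infty)}M(g)\,\nu^*(\mathrm dg)=\Psi[F]. \tag{11}$$

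Here and below, $0/0$ is read as 0.

*The lattice gap.* Consider the sites of the first axis that, at time $T$, are neither impurities nor covered by transverse rods. Let $I$ be the maximal run of such sites containing the origin, possibly empty. It is almost surely finite, by the argument of Lemma 1. Let $N$ be the final number of rods lying along $I$. Translation invariance gives

$$p_1=\mathbb E\big[kN/|I|\big]. \tag{12}$$

Every transverse rod meeting the axis lies in one of the planes $\Pi_j$. By Lemma 4, $|I|/k$ therefore converges in law to $\Gamma_{\theta(T)}$.

Fix $L>2$ and $0<\varepsilon<1/4$. Call the first and last $\varepsilon k$ sites of $I$ its *margins*. Let $A$ be the event that, at time $T$:

- $(1+\sqrt\varepsilon)k\leqslant|I|\leqslant Lk$;
- no rod lies along $I$;
- $I$ without its margins is sealed in every $\Pi_j$, by rods parallel to the axis and less than $k/3$ from it.

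On $\{\Gamma>1\}$, Lemma 2 shows that for all large $\theta$ the current gap, shortened by $\varepsilon$ at both ends, is sealed in all $d-1$ needle processes. Sealing is stable under small displacements of the needles. Also, the probability of an attempt along the axis within distance $Lk$ of the origin before time $T$ is $O(1/k)$. Lemma 4 now gives

$$\limsup_{T\to\infty}\,\limsup_{k\to\infty}\,\mathbb P\big(|I|\geqslant k,\ A^{\mathrm c}\big)\leqslant\mathbb P(1\leqslant\Gamma\leqslant1+\sqrt\varepsilon)+\mathbb P(\Gamma\geqslant L). \tag{13}$$

*Comparison with one dimension.* On $A$, later transverse rods can enter $I$ only in its margins. Run one-dimensional RSA on $I$ with the actual attempts made along $I$ after time $T$. These attempts are independent of the past.

If this auxiliary process places no rod on a margin, it accepts exactly the same rods as the true process. This follows by induction over the attempts. A rod that it accepts meets no transverse rod and no earlier parallel rod. A rod that it rejects overlaps a rod accepted by both processes.

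Both $kN/|I|$ and $kM_k(|I|)/|I|$ lie in $[0,1]$ and vanish when $|I|<k$. By (12) and Lemma 5(b),

$$\left|p_1-\mathbb E\,\frac{kM_k(|I|)}{|I|}\right|\leqslant\mathbb P\big(|I|\geqslant k,\ A^{\mathrm c}\big)+4L\sqrt\varepsilon+o(1). \tag{14}$$

At a finite time, the marks are locally finite and no two are at distance exactly 1. By Lemma 5(a), the expectation in (14) tends to $\mathbb E[M(\Gamma_{\theta(T)})/\Gamma_{\theta(T)}]$ as $k\to\infty$. As $T\to\infty$, this tends to (11), because $\mathbb P(\Gamma=1)=0$.

Letting $\varepsilon\to0$ and then $L\to\infty$ in (13) and (14), we obtain $p_1\to\Psi[F]$. Finally, $\Psi[F]\geqslant-F'(1)>0$ by Lemma 1. ∎

*Proof of the Corollary.* Lemma 1 gives $0<b<a$ and $\lambda>0$. By (8), $a+\lambda=\mathbb P(G>1)$. If $G>1$, the origin is eventually sealed, so its vertical gap is shorter than $2/3$. The horizontal and vertical gaps at the origin thus cannot both exceed 1. Isotropy gives $a+\lambda\leqslant1/2$.

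The term subtracted in (7) equals $-dF'(1)$. By (11), the difference is $d\int_{(2,\infty)}(M-1)\,\mathrm d\nu^*$. For $g\geqslant2$ we have

$$0\leqslant M(g)-1\leqslant2(g-2).$$

Indeed, $M(g)-1=2(g-2)/(g-1)$ on $[2,3]$, while $M(g)\leqslant g\leqslant2g-3$ for $g\geqslant3$. By (8), the difference is at most $2dF(2)$, which proves (7).

Formulas (5) and (6) give

$$q_d=\lambda a^{d-2}+\int_2^\infty K(\ell)^{d-2}M'(\ell)\,|K'(\ell)|\,\mathrm d\ell .$$

Thus $q_d$ is the moment of order $d-2$ of a positive measure on $[0,a]$ with an atom at $a$. The Cauchy–Schwarz inequality shows that $q_{d+1}/q_d$ is nondecreasing. The atom forces the limit $a$. ∎

## 6. Conclusion

Very long rods jam at a positive coverage on every hypercubic lattice of dimension $d\geqslant2$. Each coordinate plane divides into stacks while the coverage is still of order $1/k$. A lattice line is afterwards filled by one-dimensional parking, wherever the impurities and all $d-1$ planes through the line leave room.

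We have not found $K$ in closed form, so the numerical estimates in [3,4,6] are neither confirmed nor corrected here. The proof of Lemma 3 gives no rate of convergence, and the exponent $\alpha$ in (1) remains open. Percolation thresholds and the triangular lattice have not been considered.
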